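\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathscr E}
\newcommand{\cH}{\mathscr H}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Sns}{\Sigma^{\mathrm{ns}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}

\begin{document}

\title[Stability and reduction mod $p$]{A short proof of Langer's theorem on stability and reduction mod $p$}
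\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a slope stable reflexive sheaf on a smooth complex projective variety of dimension at least two. Assume that $E$ has rank $\le 3$ or that its reflexive symmetric square is stable. Langer proved that if the reductions of $E$ which fail to be strongly geometrically stable are Zariski dense, then $E$ is a projectively unitary flat vector bundle. We give a short proof of this theorem. It rests on an elementary estimate of Chern classes on a single surface in characteristic $p$, valid for all $p$ above an explicit bound.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,H)$ be a smooth polarized complex projective variety of dimension $n\ge2$ and let $E$ be a reflexive sheaf on $X$. Stability will always mean slope stability. If $E$ is stable then so are almost all of its reductions to positive characteristic, but their Frobenius pullbacks need not be. Shepherd-Barron \cite[Theorem~5]{SB98} discovered that in rank two these pullbacks can fail to be semistable for a dense set of reductions only if $E$ is projectively flat. Langer \cite{La26} recently extended this to all ranks. The purpose of this note is to give a short proof of his theorem.

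A \emph{model} of $(X,H,E)$ over $S=\Spec R$, where $R\subset\bC$ is a finitely generated ring, consists of a smooth projective $S$-scheme $\cX$, a relatively ample line bundle $\cH$ and a flat family $\cE$ of reflexive sheaves, whose base change to $\bC$ is $(X,H,E)$. We write $(X_{\bar s},H_{\bar s},E_{\bar s})$ for the geometric fiber over a closed point $s\in S$. Let $\Sns(\cE/S)$ be the set of closed points $s$ such that some iterated Frobenius pullback of $E_{\bar s}$ is not $H_{\bar s}$-stable. Following \cite{La26}, we call $\Sns(E)$ \emph{dense} if there is a model for which this set is Zariski dense in $S$.

\begin{theorem}[{Langer, \cite[Theorem~0.1]{La26}}]\label{main}
Let $(X,H)$ be as above and let $E$ be an $H$-stable reflexive sheaf of rank $r\ge2$ on $X$ for which $\Sns(E)$ is dense. If $r>3$, assume in addition that $(\Sym^2E)^{**}$ is $H$-stable. Then $E$ is locally free and irreducible projectively unitary flat, that is, $\bP(E)$ comes from an irreducible representation $\pi_1(X^{\mathrm{an}})\to\PU(r)$.
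\end{theorem}

The additional assumption cannot be omitted in rank four \cite[Theorem~0.3]{La26}. Langer also derives variants of the theorem for singular varieties, which we do not discuss.

The proof in \cite{La26} takes place mostly in characteristic zero. The destabilizing subsheaves are used to show that a line bundle on a suitable Grassmann bundle is pseudoeffective. This requires the duality theorem of \cite{BDPP13} and an $\ell$-adic specialization of curve classes. A study of restricted base loci then shows that this line bundle is nef, and a Gysin formula relates it to the discriminant $\Delta(E)$. The Grassmann bundle is selected by means of the algebraic holonomy group of \cite{BK08} and classification results from \cite{GT08}.

We use none of these tools. Instead, we bound the discriminant directly on one reduction, by the following result.

\begin{theorem}\label{char-p}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic $p$, and let $H$ be an ample divisor such that $T_X(H)$ is globally generated. Let $W$ be an $H$-stable vector bundle of rank $\rho$, and assume that $p>5\rho^3H^2$. If some Frobenius pullback $F^{e*}W$ has an invertible subsheaf $L$ with $L\cdot H\ge\mu(F^{e*}W)$, then $\Delta(W)\le0$.
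\end{theorem}

The idea is to differentiate $L$ until the result descends to a subsheaf of $W$. Put $q=p^e$. Since the rank is small compared with $p$, derivatives of order $O(q/p)$ suffice at the generic point. The remaining ones have order $O(q)$, and by stability they contribute only at points and along curves of total degree $O(q/p)$. This gives $q^2\Delta(W)\le O(q^2/p)$.

Applied to a bundle and its dual, Theorem~\ref{char-p} shows that for $p>135H^2$ all stable bundles of rank $\le3$ with positive discriminant on such a surface are strongly stable. In general, we apply it to the stable summands of $\bigwedge^iE$, taking for $L$ the determinant of a destabilizing subsheaf. Clifford theory shows that if $\Delta(E)>0$, then $L$ has a nonzero projection to the pullback of a summand with positive discriminant.

Several ingredients come from earlier work. The use of Cartier's connection to control subsheaves of Frobenius pullbacks is classical (see, e.g., \cite{SB98} and \cite[Section~2]{La04}). The filtration in Lemma~\ref{one-step} is a dual counterpart of the canonical filtration of Joshi, Ramanan, Xia and Yu \cite{JRXY06} and Sun \cite{Su08}, who used it to estimate slopes. Our point is that its terms, if left unsaturated, control the second Chern character as well. The role of holonomy, the passage to exterior powers and the plan of reducing to the discriminant on a surface are taken from \cite{La26}. Lemma~\ref{clifford} is standard (cf.\ \cite[Section~2]{GT08}). No result of \cite{La26} is used in the proofs.

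Section~1 recalls the standard facts that we need. Theorem~\ref{char-p} is proved in Section~2, and Section~3 deals with exterior powers. Section~4 treats complex surfaces, and Section~5 completes the proof of Theorem~\ref{main}.

\subsection*{Notation}

All sheaves are coherent. For a torsion free sheaf $E$ of rank $r$ on a smooth polarized variety $(X,H)$ of dimension $n$ we put $\mu(E)=c_1(E)H^{n-1}/r$ and
\[
\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2=c_1(E)^2-2r\ch_2(E).
\]
The class $\Delta(E)$ is unchanged by tensoring $E$ with a line bundle. On a surface we identify it with its degree, which is an integer. In characteristic $p$, the absolute Frobenius morphism is denoted by $F$.

\section{Preliminaries}

\subsection{Cartier's descent}\label{cartier}

Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p$. Then $F$ is flat, so $F^*$ is exact and preserves torsion sheaves and torsion free sheaves. It multiplies $\ch_j$ by $p^j$.

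For a vector bundle $W$, the bundle $F^*W$ has a canonical connection $\nabla$. In \'etale coordinates $t_1,\dots,t_n$ and a frame pulled back from $W$, the operator $\nabla_j=\nabla_{\partial/\partial t_j}$ acts by differentiating the coefficients. Hence these operators commute and $\nabla_j^p=0$. By Cartier's theorem \cite[Theorem~5.1]{Ka70}, every subsheaf of $F^*W$ preserved by $\nabla$, saturated or not, equals $F^*W'$ for some subsheaf $W'\subset W$.

\subsection{Hermite--Einstein metrics and holonomy}\label{holonomy}

Let $(X,H)$ be a smooth polarized complex projective variety of dimension $n\ge2$, with a K\"ahler form in the class $c_1(H)$. We use the Kobayashi--Hitchin correspondence in the following form.

\begin{theorem}\label{KH}
\leavevmode
\begin{enumerate}
\item A stable vector bundle admits a Hermite--Einstein metric \cite{Do85,UY86}.
\item A Hermite--Einstein bundle is an orthogonal direct sum of stable bundles. In particular, it is stable if its holonomy is irreducible \cite[Theorem~V.8.3]{Ko87}.
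\item A Hermite--Einstein bundle $W$ satisfies $\Delta(W)H^{n-2}\ge0$, with equality if and only if its curvature is a $2$-form times the identity \cite[Theorem~IV.4.7]{Ko87}.
\item A stable reflexive sheaf $E$ with $\Delta(E)H^{n-2}=0$ is locally free \cite[Corollary~3]{BS94}.
\end{enumerate}
\end{theorem}

Let $W$ be a Hermite--Einstein bundle and let $G\subset\mathrm U(W_x)$ be the holonomy group of its Chern connection at a point $x$. Parallel transport turns a $G$-invariant subspace of $W_x$ into a parallel subbundle. Its orthogonal complement is also parallel, so this subbundle is a holomorphic direct summand of $W$, and it is Hermite--Einstein of slope $\mu(W)$. In particular, if $W$ is stable then $G$ acts irreducibly.

The null-homotopic loops define the restricted holonomy group $G_0$, which is a connected normal subgroup of $G$ \cite[Theorem~II.4.2]{KN63}. It acts by scalars exactly when the induced connection on $W^*\otimes W$ is flat. So Theorem~\ref{KH}(3) gives
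\begin{equation}\label{scalar}
\Delta(W)H^{n-2}=0\quad\Longleftrightarrow\quad G_0\text{ acts on }W_x\text{ by scalars}.
\end{equation}

\subsection{Change of model}\label{models}

Density of $\Sns(\cE/S)$ is preserved if we replace $R$ by a larger finitely generated ring $R'\subset\bC$. Indeed, by Chevalley's theorem the image of a nonempty open set $U\subset\Spec R'$ contains a nonempty open subset of $S$, and hence a point $s\in\Sns(\cE/S)$. A closed point of $U$ over $s$ has the same geometric fiber as $s$.

We may therefore spread out finitely many additional objects and invert any nonzero element of $R$. After doing so, a given stable bundle on $X$ remains stable on all geometric fibers, because geometric stability is open in flat families (see \cite{Ma76}; cf.\ \cite[Proposition~2.3.1]{HL10}).

\section{Line subsheaves of Frobenius pullbacks}

In this section $(X,H)$ is as in Theorem~\ref{char-p}. In the two lemmas, $W$ is an arbitrary vector bundle of rank $\rho$ on $X$.

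\begin{lemma}\label{one-step}
For every subsheaf $A\subset F^*W$ there are a subsheaf $W'\subset W$ and a filtration
\[
0=A_{-1}\subset A=A_0\subset A_1\subset\dots\subset A_{2p-2}=F^*W'
\]
such that $A_\ell/A_{\ell-1}$ is a quotient of a finite direct sum of copies of $A(-\ell H)$, and is a torsion sheaf if $\ell\ge\rho$.
\end{lemma}

\begin{proof}
Define $A_{\ell+1}$ inductively by letting $A_{\ell+1}/A_\ell$ be the image of the $\cO_X$-linear map $T_X\otimes A_\ell\to (F^*W)/A_\ell$ induced by $\nabla$. This map vanishes on $T_X\otimes A_{\ell-1}$, so we get surjections
\[
T_X\otimes(A_\ell/A_{\ell-1})\twoheadrightarrow A_{\ell+1}/A_\ell .
\]
Since $T_X$ is a quotient of a sum of copies of $\cO_X(-H)$, the sheaf $A_\ell/A_{\ell-1}$ is a quotient of a sum of copies of $A(-\ell H)$. The surjections also show that once some $A_\ell/A_{\ell-1}$ is torsion, so are all the later ones. Their ranks add up to at most $\rho$, so they are torsion for $\ell\ge\rho$.

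Locally, $A_\ell$ is generated by the sections $\nabla_1^a\nabla_2^bv$ with $v\in A$ and $a+b\le\ell$. As $\nabla_1^p=\nabla_2^p=0$, we have $A_{2p-1}=A_{2p-2}$. Thus $A_{2p-2}$ is preserved by $\nabla$, and Cartier's theorem provides $W'$.
\end{proof}

\begin{lemma}\label{filtration}
Let $L\subset F^{e*}W$ be an invertible subsheaf and put $q=p^e$. Then there is a subsheaf $W'\subset W$ such that $F^{e*}W'$ contains $L$ and has a finite filtration with factors of the form $L(-mH)\otimes\cO_Z$, where $Z\subset X$ is a closed subscheme,
\[
0\le m\le2(q-1),\qquad\text{and}\qquad m\le\rho\,\frac{q-1}{p-1}\quad\text{if }Z=X.
\]
\end{lemma}

\begin{proof}
We use induction on $e$. For $e=0$ take $W'=L$. For $e\ge1$, the induction hypothesis applied to the bundle $F^*W$ gives a subsheaf $A\subset F^*W$ such that $M=F^{(e-1)*}A$ contains $L$ and has a filtration as above, with $p^{e-1}$ in place of $q$.

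Apply Lemma~\ref{one-step} to $A$ and pull back by $F^{e-1}$. We obtain $W'\subset W$ and a filtration of $F^{e*}W'\supset M$ with factors $M_0,\dots,M_{2p-2}$, where $M_\ell$ is a quotient of a sum of copies of $M(-\ell p^{e-1}H)$ and is torsion for $\ell\ge\rho$. The filtration of $M$ induces a filtration of this sum, and hence of $M_\ell$. Each of its factors has the form
\[
L\bigl(-(m+\ell p^{e-1})H\bigr)\otimes\cO_{Z'},
\]
where $L(-mH)\otimes\cO_Z$ is a factor of $M$ and $Z'\subset Z$. We have
\[
m+\ell p^{e-1}\le2(p^{e-1}-1)+2(p-1)p^{e-1}=2(q-1).
\]
If $Z'=X$, then $Z=X$ and $\ell<\rho$, so
\[
m+\ell p^{e-1}\le\rho\,\frac{p^{e-1}-1}{p-1}+\rho p^{e-1}=\rho\,\frac{q-1}{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char-p}]
Take $W'$ as in Lemma~\ref{filtration}, and put $\rho'=\rk W'\ge1$ and $V=F^{e*}W'\otimes L^{-1}$. The factors of the filtration of $V$ are $\rho'$ line bundles $\cO_X(-m_iH)$ and some torsion sheaves $\cO_{Z_j}(-k_jH)$. Since $p-1\ge5\rho^3H^2$, we have
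\[
m_iH^2\le\frac{q}{5\rho^2}\qquad\text{and}\qquad k_j\le2q.
\]
Let $D_j\ge0$ be the divisorial part of $Z_j$, so that the kernel of $\cO_{Z_j}\to\cO_{D_j}$ has finite length. Put $d=\sum_jD_j\cdot H\ge0$.

\emph{Step 1. The first Chern class.}
The filtration gives $c_1(V)\cdot H=d-\sum_im_iH^2$. On the other hand, $c_1(V)\cdot H=\rho'(q\mu(W')-L\cdot H)$. The assumption on $L$ and stability of $W$ therefore give
\begin{equation}\label{degree}
d-\frac{\rho'q}{5\rho^2}\le c_1(V)\cdot H\le\rho'q\bigl(\mu(W')-\mu(W)\bigr)\le0.
\end{equation}
Thus the integer $\rho\rho'(\mu(W)-\mu(W'))$ lies between $0$ and $1/5$, so $\mu(W')=\mu(W)$. By stability, $\rho'=\rho$. Then $W/W'$ is a torsion sheaf of degree zero, so it has finite length and
\[
\Delta(W')=\Delta(W)+2\rho\operatorname{length}(W/W')\ge\Delta(W).
\]
From \eqref{degree} we also get
\begin{equation}\label{small}
d\le\frac q{5\rho}\qquad\text{and}\qquad|c_1(V)\cdot H|\le\frac q{5\rho}.
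\end{equation}

\emph{Step 2. The second Chern character.}
By the Hodge index theorem, every divisor $D$ satisfies $D^2\le(D\cdot H)^2/H^2\le(D\cdot H)^2$. Hence
\[
\ch_2\bigl(\cO_{Z_j}(-k_jH)\bigr)\ge\ch_2\bigl(\cO_{D_j}(-k_jH)\bigr)
=-\tfrac12D_j^2-k_jD_j\cdot H\ge-\tfrac12(D_j\cdot H)^2-2qD_j\cdot H.
\]
The line bundles $\cO_X(-m_iH)$ have $\ch_2\ge0$. Summing over all factors, we obtain $\ch_2(V)\ge-\frac12d^2-2qd$. Together with \eqref{small}, this yields
\[
\Delta(V)=c_1(V)^2-2\rho\ch_2(V)\le(c_1(V)\cdot H)^2+\rho d^2+4\rho qd
\le\Bigl(\frac1{25\rho^2}+\frac1{25\rho}+\frac45\Bigr)q^2<q^2.
\]
But $\Delta(V)=q^2\Delta(W')\ge q^2\Delta(W)$. So the integer $\Delta(W)$ is smaller than $1$.
\end{proof}

\section{Holonomy and exterior powers}

\begin{lemma}\label{clifford}
Let $V$ be a finite-dimensional Hermitian vector space and let $G\subset\mathrm U(V)$ be a subgroup acting irreducibly on $\Sym^2V$. Then every normal subgroup $N\subset G$ acts on $V$ irreducibly or by scalars.
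\end{lemma}

\begin{proof}
The group $G$ permutes the isotypic components $V_j$ of the semisimple $N$-module $V$. So it preserves $\bigoplus_j\Sym^2V_j\subset\Sym^2V$, and there is only one component. Write $V=V'\otimes V''$, where $N$ acts irreducibly on $V'$ and trivially on $V''$. By Burnside's theorem $N$ spans the algebra $\End(V')\otimes1$, which is therefore normalized by $G$. All automorphisms of this algebra are inner and its centralizer is $1\otimes\End(V'')$, so every element of $G$ has the form $g'\otimes g''$. Hence $G$ preserves both summands of
\[
\Sym^2V=\bigl(\Sym^2V'\otimes\Sym^2V''\bigr)\oplus\bigl({\textstyle\bigwedge^2}V'\otimes{\textstyle\bigwedge^2}V''\bigr).
\]
The second summand must vanish, so $\dim V'=1$ or $\dim V''=1$.
\end{proof}

A vector in $\bigwedge^iV$ is called \emph{decomposable} if it has the form $v_1\wedge\dots\wedge v_i$.

\begin{proposition}\label{exterior}
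Let $E$ be a stable vector bundle of rank $r$ with $\Delta(E)>0$ on a smooth polarized complex projective surface. If $r>3$, assume that $\Sym^2E$ is stable. Then for every $0<i<r$ there are finitely many stable vector bundles $W_{ij}$ with $\mu(W_{ij})=i\mu(E)$ and $\Delta(W_{ij})>0$, and a map
\[
\varphi_i\colon{\textstyle\bigwedge^i}E\longrightarrow\bigoplus\nolimits_jW_{ij}
\]
which kills no nonzero decomposable vector in any fiber.
\end{proposition}

\begin{proof}
If $r\le3$, then $\bigwedge^iE$ is $E$ or $E^*\otimes\det E$, and we take the identity map.

Let $r>3$. Choose a Hermite--Einstein metric on $E$. The induced metrics on $\Sym^2E$ and $\bigwedge^iE$ are Hermite--Einstein as well. Decompose $\bigwedge^iE$ into parallel subbundles with irreducible holonomy. By Subsection~\ref{holonomy} they are stable, with slope $i\mu(E)$ and $\Delta\ge0$. Let the $W_{ij}$ be those with $\Delta>0$, let $P$ be the sum of the others, and let $\varphi_i$ be the projection with kernel $P$.

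Fix any point $x$ and let $G_0\subset G\subset\mathrm U(E_x)$ be the restricted and the full holonomy group of $E$. Since $\Sym^2E$ is stable, Lemma~\ref{clifford} applies to $G$. By \eqref{scalar}, $G_0$ does not act by scalars. So it acts irreducibly, and in particular it is not abelian. Its commutator subgroup $N$ is then a nontrivial connected subgroup of $\SU(E_x)$, so it does not consist of scalars. As $N$ is normal in $G$, it too acts irreducibly on $E_x$.

By \eqref{scalar} again, $G_0$ acts by scalars on each of the summands of $P_x$. Hence $N$ acts trivially on $P_x$. If $P_x$ contained a nonzero vector $v_1\wedge\dots\wedge v_i$, then $N$ would preserve the span of $v_1,\dots,v_i$, contrary to irreducibility.
\end{proof}

\section{The surface case}

\begin{theorem}\label{surface}
Under the assumptions of Theorem~\ref{main}, if $n=2$ then $\Delta(E)=0$.
\end{theorem}

\begin{proof}
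A reflexive sheaf on a smooth surface is locally free, and $\Delta(E)\ge0$ by Theorem~\ref{KH}. Suppose that $\Delta(E)>0$. Replacing $H$ by a multiple, we may assume that $T_X(H)$ is globally generated. Take $W_{ij}$ and $\varphi_i$ from Proposition~\ref{exterior}, for all $0<i<r$. By Subsection~\ref{models} there is a model with $\Sns(\cE/S)$ dense and $\cE$ locally free, over which these bundles and maps are defined, and such that for every closed point $s\in S$:
\begin{enumerate}[(a)]
\item $T_{X_{\bar s}}(H_{\bar s})$ is globally generated, and the characteristic $p$ of $\kappa(s)$ exceeds all the numbers $5(\rk W_{ij})^3H^2$;
\item each $W_{ij,\bar s}$ is stable, with slope $i\mu(E_{\bar s})$ and positive discriminant;
\item $\varphi_{i,\bar s}$ kills no nonzero decomposable vector in any fiber.
\end{enumerate}
To arrange (c), consider the Grassmann bundle of $i$-dimensional subspaces of the fibers of $\cE$. The subspaces whose top exterior power is killed by $\varphi_i$ form a closed subscheme with empty generic fiber over $S$. It becomes empty after shrinking $S$.

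Now choose $s\in\Sns(\cE/S)$. For some $e$ there is a subsheaf $B\subset F^{e*}E_{\bar s}$ of rank $0<i<r$ with $\mu(B)\ge p^e\mu(E_{\bar s})$. Its determinant is an invertible subsheaf
\[
L=\bigl({\textstyle\bigwedge^i}B\bigr)^{**}\subset{\textstyle\bigwedge^i}F^{e*}E_{\bar s}=F^{e*}{\textstyle\bigwedge^i}E_{\bar s},
\]
whose fiber at a general closed point $y$ is spanned by a nonzero decomposable vector. In frames pulled back by $F^e$, the matrix of $F^{e*}\varphi_{i,\bar s}$ at $y$ is obtained from that of $\varphi_{i,\bar s}$ at $y$ by the automorphism $a\mapsto a^{p^e}$ of the ground field. So by (c) it does not kill this vector. Hence for some $j$ the map $L\to F^{e*}W_{ij,\bar s}$ is nonzero, and thus injective. Moreover,
\[
L\cdot H_{\bar s}=i\mu(B)\ge\mu(F^{e*}W_{ij,\bar s}).
\]
Theorem~\ref{char-p} gives $\Delta(W_{ij,\bar s})\le0$, which contradicts (b).
\end{proof}

\begin{remark}
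The rank four counterexample in \cite[Theorem~0.3]{La26} is a tensor product $E_1\otimes E_2$ of rank two bundles, with $E_2$ unitary flat. It is Proposition~\ref{exterior} that fails there: the flat summand $\det E_1\otimes\Sym^2E_2$ of $\bigwedge^2(E_1\otimes E_2)$ contains nonzero decomposable vectors.
\end{remark}

\section{Reflexive sheaves in higher dimensions}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1. Vanishing of the discriminant.}
We show that $\Delta(E)H^{n-2}=0$ by induction on $n$. The case $n=2$ is Theorem~\ref{surface}, so let $n\ge3$. We may assume that $H$ is very ample.

Let $Y\in|mH|$ be a general divisor with $m\gg0$. The restriction to $Y$ of a given reflexive sheaf is reflexive \cite[Corollary~1.1.14]{HL10}, and that of a given stable sheaf is stable (see \cite{MR84} or \cite[Theorem~7.2.8]{HL10}). We apply this to $E$ and $(\Sym^2E)^{**}$. Since $E$ is locally free outside a subset of codimension at least three, the reflexive sheaves $(\Sym^2E)^{**}|_Y$ and $(\Sym^2(E|_Y))^{**}$ agree outside a subset of codimension at least two in $Y$, and so they are isomorphic. Thus $E|_Y$ satisfies the stability assumptions of the theorem.

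By Subsection~\ref{models} we may assume that $Y$ extends to a relative divisor $\cY\subset\cX$ such that $(\cY,\cH|_{\cY},\cE|_{\cY})$ is a model of $(Y,H|_Y,E|_Y)$. Let $s\in\Sns(\cE/S)$. Then for some $e$ there is an exact sequence of nonzero torsion free sheaves
\[
0\longrightarrow B\longrightarrow F^{e*}E_{\bar s}\longrightarrow Q\longrightarrow0
\]
with $\mu(B)\ge\mu(F^{e*}E_{\bar s})$. A local equation of $Y_{\bar s}$ is a nonzerodivisor on each of these sheaves. Therefore restriction to $Y_{\bar s}$ keeps the sequence exact, preserves the ranks and commutes with taking Chern classes. In particular, it multiplies the slopes by $m$. Hence $(F^{e*}E_{\bar s})|_{Y_{\bar s}}=F^{e*}(E_{\bar s}|_{Y_{\bar s}})$ is not stable. This shows that $\Sns(E|_Y)$ is dense, and the induction hypothesis gives
\[
m\,\Delta(E)H^{n-2}=\Delta(E|_Y)(H|_Y)^{n-3}=0.
\]

\emph{Step 2. Local freeness and flatness.}
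By Theorem~\ref{KH}, $E$ is locally free and has a Hermite--Einstein metric whose curvature is a $2$-form times the identity. The induced connection on $\bP(E)$ is flat, so $\bP(E)$ comes from its monodromy representation $\pi_1(X^{\mathrm{an}})\to\PU(r)$. The image of this representation is the image of the holonomy group of $E$, which acts irreducibly because $E$ is stable.
\end{proof}

\end{document}
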